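\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\de}{\,\mathrm d}
\newcommand{\pto}{\xrightarrow{\ P\ }}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title[Orthogonal Mean-Field Spin Glasses at High Temperature]
{An Elementary Proof of the High Temperature Asymptotics of
Orthogonal Mean-Field Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhattacharya and Sen showed that the high temperature free energy of an Ising
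spin glass with orthogonally invariant couplings converges to an integral of
the $R$-transform of the limiting spectral measure. We give a short,
self-contained proof of their theorem, under weaker hypotheses and with an
explicit temperature range. A change of variables on the sphere gives the mean
of the partition function up to a constant factor. Jensen's inequality and the
central limit theorem then show that its relative variance, given the spectrum,
tends to zero. The proof assumes no asymptotics of spherical integrals, no
large deviation principle, and no concentration of Haar measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$, let $O$ be a Haar distributed $N\times N$ orthogonal matrix, and
let $D=\diag(d_1,\dots,d_N)$ be a real, possibly random, matrix independent of
$O$. The \emph{orthogonal mean-field spin glass} with coupling matrix
$J=ODO^T$ has partition function and free energy
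\begin{equation}
Z_N(\beta)=\frac1{2^N}\sum_{\sigma\in\{-1,1\}^N}e^{\beta\sigma^TJ\sigma},
\qquad \Phi_N(\beta)=\frac1N\log Z_N(\beta),
\end{equation}
at inverse temperature $\beta>0$. The problem is to find the limit of
$\Phi_N(\beta)$ from the limit $\mu$ of the spectral measures
$\mu_N(D)=\frac1N\sum_i\delta_{d_i}$. There are three standard examples.

\begin{enumerate}
\item[(a)] \emph{Sherrington--Kirkpatrick (SK) Model}: $J$ is a normalized GOE
matrix. Aizenman, Lebowitz and Ruelle \cite{alr} treated the high temperature
phase, and Talagrand \cite{talagrand} proved Parisi's formula at all
temperatures.

\item[(b)] \emph{Random Orthogonal Model (ROM)}: each $d_i$ equals $\pm1$.
The model and its replica analysis are due to Marinari, Parisi and Ritort
\cite{mpr}.

\item[(c)] \emph{Gaussian Hopfield Model}: $J$ is a Wishart matrix. Cherrier,
Dean and Lef\`evre \cite{cherrier} gave replica predictions for this model and
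for general spectra.
\end{enumerate}

Bhattacharya and Sen \cite{bs} determined the limit for general $\mu$ and small
$\beta$. Their second moment argument rests on the spherical integral
asymptotics and the large deviation principle of Guionnet and Ma\"ida
\cite{gm}, the solution of a variational problem in two variables, and
concentration of measure on $SO(N)$. Later proofs give more general results by
more elaborate methods. Fan and Wu \cite{fw} allow an external field by
conditioning on the iterates of a message passing algorithm. Fan, Misiakiewicz,
Wang and Wen \cite{fmww} obtain an explicit temperature range from the
mean-field limit of Langevin dynamics and the log-Sobolev inequality of
\cite{bb}. A preprint of OpenAI \cite{openai} gives a formula at all
temperatures, using ultrametricity and the cavity method.

This paper proves the theorem of \cite{bs} using only calculus and textbook
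probability: the inequalities of Jensen and Chebyshev, the binomial Chernoff
bound, and the central limit theorem. The whole argument, including the
evaluation of the spherical integral, is in Section~\ref{sec:main}.

\subsection{Main Results}
We write $\E_0$ for expectation over $O$ with $D$ held fixed.

\begin{defn}\label{def:R}
Let $\nu$ be a compactly supported probability measure, and let
$\lambda_{\max}(\nu)=\max\supp\nu$. The Hilbert transform
$H_\nu(z)=\int(z-\lambda)^{-1}\de\nu(\lambda)$ is a decreasing diffeomorphism
from $(\lambda_{\max}(\nu),\infty)$ onto an interval $(0,H_{\max}(\nu))$. For
$v$ and $2\beta$ in this interval, set
\begin{equation}\label{eq:I}
R_\nu(v)=H_\nu^{-1}(v)-\frac1v,\qquad
I_\nu(\beta)=\frac12\int_0^{2\beta}R_\nu(v)\de v,\qquad I_\nu(0)=0.
\end{equation}
\end{defn}

If $\supp\nu\subseteq[a,b]$, then $H_{\max}(\nu)\ge1/(b-a)$. If $\nu$ has finite
support, then $H_{\max}(\nu)=\infty$, so $I_{\mu_N(D)}$ is defined at every
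temperature.

\begin{hyp}\label{hyp}
The measures $\mu_N(D)$ converge weakly in probability to a deterministic
probability measure $\mu$, and there are constants $a<b$ such that
$\P(d_1,\dots,d_N\in[a,b])\to1$.
\end{hyp}

\begin{thm}\label{main}
Assume Hypothesis \ref{hyp}, and let $2\beta(b-a)<1$. Then
\begin{equation}\label{eq:main}
\frac{Z_N(\beta)}{\E_0Z_N(\beta)}\pto1
\qquad\text{and}\qquad
\Phi_N(\beta)\pto I_\mu(\beta).
\end{equation}
\end{thm}

After centering the spectrum, this is the temperature condition of \cite{fmww}.
It cannot be improved under Hypothesis \ref{hyp} alone
(Remark~\ref{rem:sharp}). The main theorem of \cite{bs} is a special case.
Below, $W_2$ is the 2-Wasserstein distance.

\begin{cor}[Bhattacharya and Sen {\cite[Theorem 1.2]{bs}}]\label{cor:bs}
Suppose that
\begin{enumerate}
\item[(a)] $\sqrt N\,W_2(\mu_N(D),\mu_N(\E D))\to0$ in probability;
\item[(b)] $\mu_N(\E D)\to\mu$ weakly, and the smallest and largest diagonal
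entries of $\E D$ converge to finite limits $\lambda_-$ and $\lambda_+$.
\end{enumerate}
Then $\Phi_N(\beta)\to I_\mu(\beta)$ in probability whenever
$2\beta(\lambda_+-\lambda_-)<1$.
\end{cor}

In \cite{bs} the conclusion is stated for sufficiently small $\beta$, under two
further assumptions which are not needed here: a growth bound on $\max_i|d_i|$
and a condition on $R_\mu'$.

The same proof reaches lower temperatures when more is known about $\mu$. For
$0\le q\le1$, let
\begin{align}
h(q)&=\tfrac{1+q}2\log(1+q)+\tfrac{1-q}2\log(1-q),\notag\\
\Delta_\nu(q)&=I_\nu(\beta(1+q))+I_\nu(\beta(1-q))-2I_\nu(\beta)\notag\\
&=\beta\int_0^q\bigl[R_\nu(2\beta(1+r))-R_\nu(2\beta(1-r))\bigr]\de r.
\label{eq:Delta}
\end{align}
Since $h(q)\ge q^2/2$, we have
\begin{equation}\label{eq:lip}
\Delta_\nu(q)\le2L\beta^2q^2\le4L\beta^2h(q)
\qquad\text{if $R_\nu$ is $L$-Lipschitz on $(0,4\beta)$.}
\end{equation}

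\begin{thm}\label{wide}
Assume Hypothesis \ref{hyp} and that $\max_id_i\to\lambda_{\max}(\mu)$ in
probability. Extend \eqref{eq:I} by setting $R_\mu(v)=\lambda_{\max}(\mu)-1/v$
for $v\ge H_{\max}(\mu)$. If $2\beta<H_{\max}(\mu)$, and
$\Delta_\mu\le\theta h$ on $[0,1]$ for some $\theta\in(0,1)$, then
\eqref{eq:main} holds.
\end{thm}

This supplement covers the entire high temperature phase of the SK model, as
does the method of \cite{bs}. It plays no part in the proof of
Theorem~\ref{main} or Corollary~\ref{cor:bs}.

\subsection{Proof Outline and Connections to Spherical Integrals}
Fix $D$, and let $u$ be uniform on the unit sphere of $\mathbb R^N$. Each vector
$O^T\sigma$ has the law of $\sqrt Nu$, so the first moment is the rank one
spherical integral
\begin{equation}\label{eq:Y}
Y(\beta):=\E_0Z_N(\beta)=\E\,e^{N\beta u^TDu}.
\end{equation}
As in \cite{bs}, the second moment is the average of a rank two spherical
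integral $K(q)$ over the overlap $q$ of two uniform points of the cube. We never
evaluate $K$. The proof has three steps.

\begin{enumerate}
\item[1.] A change of variables on the sphere shows that $Y(\beta)$ equals
$\exp(NI_{\mu_N(D)}(\beta))$ up to a bounded factor.
\item[2.] Jensen's inequality bounds $K(q)$ by a constant times
$Y(\beta(1+q))\,Y(\beta(1-q))$.
\item[3.] The average of $K$ over the overlap of two uniform points of the
\emph{sphere} is exactly $Y(\beta)^2$. The overlaps on the cube and on the
sphere have the same Gaussian limit, and the first two steps supply uniform
integrability. Hence $\E_0Z_N(\beta)^2/Y(\beta)^2\to1$.
\end{enumerate}

In \cite{bs} the last ratio is shown to be $e^{o(N)}$, which is why
concentration of measure is needed there. Here Chebyshev's inequality is enough.

\begin{remark}
Each step has a precedent. The Gaussian change of measure behind Step~1 and the
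formula \eqref{eq:Ilog} come from Guionnet and Ma\"ida \cite{gm}, who also prove
precise asymptotics for $Y$. We project that Gaussian measure onto the sphere,
where it becomes the angular central Gaussian law \cite{tyler}. The resulting
upper bound on $Y$ is essentially the rejection sampling envelope of Kent,
Ganeiber and Mardia \cite{kgm}. Step~2 is a one-sided, finite $N$ substitute for
the asymptotic factorization of finite rank integrals in \cite{gm}. The
comparison of the two overlap laws in Step~3 was used by Du and Huang \cite{dh}
for the critical SK model. They control their kernel by the Gaussian structure
of the disorder and GOE edge estimates. What we add is that Steps 1 and 2
control the kernel for an arbitrary spectrum, losing only a constant factor,
after which Step~3 needs no more than the central limit theorem.
\end{remark}

\subsection{Organization}
Section~\ref{sec:examples} applies the results to the three models above.
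Theorem~\ref{main} and Corollary~\ref{cor:bs} are proved in
Section~\ref{sec:main}, and Theorem~\ref{wide} in Section~\ref{sec:wide}.

\section{Examples}\label{sec:examples}

For GOE and Wishart matrices we need only the classical convergence of the
spectral measure and of the extreme eigenvalues \cite{agz,bai}. No eigenvalue
rigidity is required.

\subsection{The SK Model}
Let $J$ be a GOE matrix whose off-diagonal entries have variance $1/N$. We
recover the limit found in \cite{alr}.

\begin{cor}
In the SK model, $\Phi_N(\beta)\to\beta^2$ in probability for every $\beta<1/2$.
\end{cor}

\begin{proof}
Here $\mu$ is the semicircle law on $[-2,2]$, with
$H_\mu(z)=\frac12(z-\sqrt{z^2-4})$ and $H_{\max}(\mu)=1$. Thus $R_\mu(v)=v$ for
$v<1$, and $R_\mu(v)=2-1/v$ for $v\ge1$. This function is $1$-Lipschitz, so by
\eqref{eq:lip} Theorem~\ref{wide} applies with $\theta=4\beta^2$.
\end{proof}

\subsection{The Random Orthogonal Model}
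Let the $d_i$ be deterministic signs with $\frac1N\sum_id_i\to m\in(-1,1)$.
Then
\[
H_\mu(z)=\frac{z+m}{z^2-1},\qquad
R_\mu(v)=\frac{\sqrt{1+4v(m+v)}-1}{2v},
\]
and Theorem~\ref{main} applies for $\beta<1/4$. In the symmetric case a short
computation gives a larger range.

\begin{cor}
In the ROM with $m=0$, for every $\beta<\sqrt2$,
\[
\Phi_N(\beta)\pto\frac14\Bigl(\sqrt{1+16\beta^2}-1
-\log\frac{1+\sqrt{1+16\beta^2}}2\Bigr).
\]
\end{cor}

\begin{proof}
With $c=(1+4v^2)^{-1/2}$ we have $R_\mu'(v)=(1-c)/(2v^2)$, and therefore
$(vR_\mu'(v))^2=c(1-c)\cdot\frac c{1+c}\le\frac18$. The integrand in
\eqref{eq:Delta} is thus at most $8^{-1/2}\log\frac{1+r}{1-r}=h'(r)/\sqrt2$.
Apply Theorem~\ref{wide} with $\theta=\beta/\sqrt2$, and integrate $R_\mu$.
\end{proof}

We have not optimized this range. A numerical computation in \cite{bs} indicates
that the second moment method works up to $\beta\approx2.7$.

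\subsection{Gaussian Hopfield Model}
Let $J=\frac1NXX^T$, where $X$ is an $N\times p$ matrix of independent standard
Gaussians and $p/N\to\alpha>1$. (Normalizing by $p$ instead only rescales
$\beta$.) The limit $\mu$ is the Marchenko--Pastur law on
$[(\sqrt\alpha-1)^2,(\sqrt\alpha+1)^2]$, for which $R_\mu(v)=\alpha/(1-v)$.
Theorem~\ref{main} gives
\[
\Phi_N(\beta)\pto-\frac\alpha2\log(1-2\beta)
\qquad\text{for }\beta<\frac1{8\sqrt\alpha}.
\]

\begin{remark}\label{rem:sharp}
A model with one pattern shows that the constant in Theorem~\ref{main} is
optimal. Take $D=\diag(\ell,0,\dots,0)$ and $[a,b]=[0,\ell]$, so that
$\mu=\delta_0$ and $I_\mu=0$. We may write $J=\ell gg^T/|g|^2$ with $g$ standard
Gaussian. Apply the Gibbs variational inequality to independent spins with means
$\tanh(tg_i)$. It bounds $\Phi_N(\beta)$ below by a quantity converging in
probability to
\[
\beta\ell\,\bigl(\E[g_1\tanh(tg_1)]\bigr)^2-\E\,h(|\tanh(tg_1)|)
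=\bigl(\beta\ell-\tfrac12\bigr)t^2+o(t^2)\qquad(t\to0).
\]
Hence $\Phi_N(\beta)$ does not tend to $I_\mu(\beta)$ when $2\beta\ell>1$. In
particular, if outliers above $\supp\mu$ are allowed, any temperature threshold
must depend on them. Outliers below the support do not matter: by
\eqref{eq:Rprime} below and \eqref{eq:lip}, the conditions on $\beta$ in
Theorem~\ref{wide} hold whenever $4\beta\operatorname{diam}(\supp\mu)<1$.
\end{remark}

\section{Proofs}

Throughout, $\ell=b-a$, and we abbreviate $\mu_N=\mu_N(D)$.

\subsection{Proof of Theorem \ref{main}}\label{sec:main}
We begin with the calculus of the $R$-transform.

\begin{lemma}\label{lem:R}
Let $\nu$ be a probability measure on $[a,b]$, and let $0<v<H_{\max}(\nu)$.
Write $R=R_\nu(v)$ and $s(\lambda)=1/(1+v(R-\lambda))$. Then $s>0$ on
$\supp\nu$, $\int s\de\nu=1$, $R\in[a,b]$, and
\begin{align}
R_\nu'(v)&=\frac{\int(R-\lambda)^2s^2\de\nu}{\int s^2\de\nu}\in[0,\ell^2],
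\label{eq:Rprime}\\
2I_\nu(v/2)&=vR+\int\log s\de\nu.\label{eq:Ilog}
\end{align}
If $2\beta\ell<1$, then $\nu\mapsto I_\nu(\beta)$ is weakly continuous on the
probability measures on $[a,b]$.
\end{lemma}

\begin{proof}
Since $1/s(\lambda)=v(H_\nu^{-1}(v)-\lambda)$, we have $s>0$ on $\supp\nu$ and
$\int s\de\nu=1$. The identity $1-s=v(R-\lambda)s$ now gives
\begin{equation}\label{eq:center}
\int(R-\lambda)s\de\nu=0,
\end{equation}
so $R=\int\lambda s\de\nu\in[a,b]$. Differentiating \eqref{eq:center} in $v$
yields $\int(R'-(R-\lambda)^2)s^2\de\nu=0$, which is \eqref{eq:Rprime}. The
right side of \eqref{eq:Ilog} tends to $0$ as $v\downarrow0$, and its derivative
is $R+vR'-\int(R-\lambda+vR')s\de\nu=R$. This proves \eqref{eq:Ilog}.

For $0<v\le2\beta<1/\ell$, the function $f(r,\lambda)=1/(1+v(r-\lambda))$ is
continuous on $[a,b]^2$ and strictly decreasing in $r$. If $\nu_n\to\nu$ weakly,
every limit point $r$ of $R_{\nu_n}(v)$ satisfies
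$\int f(r,\lambda)\de\nu(\lambda)=1$, and so equals $R_\nu(v)$. Bounded
convergence gives $I_{\nu_n}(\beta)\to I_\nu(\beta)$.
\end{proof}

In the next two propositions $D$ is deterministic, with all $d_i\in[a,b]$.
Taking $\nu=\mu_N$ and $v=2\beta$ in the lemma, we obtain numbers
\begin{equation}\label{eq:s}
s_i=\frac1{1+2\beta(R_{\mu_N}(2\beta)-d_i)}>0,\qquad\sum_{i=1}^Ns_i=N.
\end{equation}

\begin{ppn}\label{first}
For every $\beta>0$,
\[
-(1+2\beta\ell)\max_is_i\ \le\ \log Y(\beta)-NI_{\mu_N}(\beta)\ \le\ 0.
\]
\end{ppn}

\begin{ppn}\label{second}
Let $\beta,M>0$ and $\theta\in(0,1)$. There is a sequence $\varepsilon_N\to0$,
depending only on $\beta,\ell,M,\theta$, such that
\[
\E_0\Bigl(\frac{Z_N(\beta)}{Y(\beta)}-1\Bigr)^2\le\varepsilon_N
\]
whenever $\max_is_i\le M$ and $\Delta_{\mu_N}\le\theta h$ on $[0,1]$.
\end{ppn}

We first deduce the theorem and its corollary, and then prove the propositions.

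\begin{proof}[Proof of Theorem \ref{main}]
Put $\kappa=2\beta\ell<1$. Condition on $D$, and restrict to the event that all
$d_i\in[a,b]$, whose probability tends to one. Since
$R_{\mu_N}(2\beta)\in[a,b]$, we have $s_i\le1/(1-\kappa)$. By \eqref{eq:Rprime}
and \eqref{eq:lip}, we have $\Delta_{\mu_N}\le\kappa^2h$.
Proposition~\ref{second} and Chebyshev's inequality show that
$Z_N(\beta)/Y(\beta)\to1$ in probability. Proposition~\ref{first} then gives
$\Phi_N(\beta)-I_{\mu_N}(\beta)\to0$ in probability. Finally,
$I_{\mu_N}(\beta)\to I_\mu(\beta)$ in probability by the continuity in
Lemma~\ref{lem:R}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bs}]
Let $d_{(i)}$ and $\lambda_{(i)}$ be the diagonal entries of $D$ and $\E D$ in
increasing order. The monotone coupling is optimal on the line, so
\[
\max_i|d_{(i)}-\lambda_{(i)}|^2\le\sum_i|d_{(i)}-\lambda_{(i)}|^2
=NW_2(\mu_N(D),\mu_N(\E D))^2\pto0.
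\]
Thus Hypothesis \ref{hyp} holds with $[a,b]=[\lambda_--\eta,\lambda_++\eta]$ for
every $\eta>0$. Choose $\eta$ so that $2\beta(b-a)<1$, and apply
Theorem~\ref{main}.
\end{proof}

\subsubsection{\textbf{Proof of Proposition \ref{first}}}
Let $\Sigma=\diag(s_1,\dots,s_N)$ and $R=R_{\mu_N}(2\beta)$. For a unit vector
$x$, set
\[
w(x)=x^T\Sigma^{-1}x=1+2\beta(R-x^TDx)\le1+2\beta\ell.
\]
By \eqref{eq:Ilog}, $NI_{\mu_N}(\beta)=N\beta R+\frac12\log\det\Sigma$. Hence
\eqref{eq:Y} reads
\[
Y(\beta)e^{-NI_{\mu_N}(\beta)}=(\det\Sigma)^{-1/2}\,\E\,e^{N(1-w(u))/2}.
\]
The vector $\tilde u=\Sigma^{1/2}u/|\Sigma^{1/2}u|$ is distributed as the
direction of a centered Gaussian vector with covariance $\Sigma$. In polar
coordinates, its density at $x$ with respect to the law of $u$ is
\[
\frac{(\det\Sigma)^{-1/2}\int_0^\infty r^{N-1}e^{-r^2w(x)/2}\de r}
{\int_0^\infty r^{N-1}e^{-r^2/2}\de r}=(\det\Sigma)^{-1/2}w(x)^{-N/2}.
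\]
Moreover $w(\tilde u)=1/T$, where $T=u^T\Sigma u$. This gives the exact formula
\begin{equation}\label{eq:exact}
Y(\beta)e^{-NI_{\mu_N}(\beta)}
=\E\bigl(w(\tilde u)e^{1-w(\tilde u)}\bigr)^{N/2}
=\E\exp\Bigl\{-\frac N2\Bigl(\log T+\frac1T-1\Bigr)\Bigr\}.
\end{equation}
From $1-1/T\le\log T\le T-1$ we get
\[
0\le\log T+\frac1T-1\le\frac{(T-1)^2}T\le(1+2\beta\ell)(T-1)^2.
\]
The upper bound follows at once. For the lower bound, write
$T-1=\sum_i(s_i-1)u_i^2$, and recall that
$\E u_i^2u_j^2=(1+2\delta_{ij})/(N(N+2))$. Since $\sum_is_i=N$,
\[
\E(T-1)^2=\frac{2\bigl(\sum_is_i^2-N\bigr)}{N(N+2)}\le\frac2N\max_is_i.
\]
Now apply Jensen's inequality to \eqref{eq:exact}. \qed

\subsubsection{\textbf{Proof of Proposition \ref{second}}}
Define
\[
K(q)=\E_0\exp\bigl\{N\beta(1+q)J_{11}+N\beta(1-q)J_{22}\bigr\}.
\]
This function is convex, and it is even because $(J_{11},J_{22})$ is
exchangeable. So it is nondecreasing on $[0,1]$. Let $\xi$ be independent of $O$
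and distributed as a coordinate of $u$.

\begin{lemma}\label{lem:K}
For $0\le q\le1$, we have
$K(q)\le e^{\beta\ell}\,Y(\beta(1+q))\,Y(\beta(1-q))$.
\end{lemma}

\begin{proof}
Let $o_1,o_2$ be the first two columns of $O^T$, so that $J_{ij}=o_i^TDo_j$ for
$i,j\le2$. Put $u'=\xi o_1+\sqrt{1-\xi^2}\,o_2$. Given $o_1$, the vector $o_2$
is uniform on the unit sphere of $o_1^\perp$, and so $u'$ is uniform on the whole
unit sphere. Thus $o_1$ and $u'$ are independent and uniform. As $\xi$ is
symmetric and $\E\xi^2=1/N$,
\[
\E[Nu'^TDu'\mid O]=J_{11}+(N-1)J_{22}\ge NJ_{22}-\ell.
\]
With $\beta_\pm=\beta(1\pm q)$, Jensen's inequality conditionally on $O$ gives
\[
Y(\beta_+)Y(\beta_-)=\E\exp\bigl\{N\beta_+J_{11}+N\beta_-u'^TDu'\bigr\}
\ge e^{-\beta_-\ell}K(q)\ge e^{-\beta\ell}K(q).\qedhere
\]
\end{proof}

Set $k=K/Y(\beta)^2$. We combine the lemma with Proposition~\ref{first}, using
its upper bound at $\beta(1\pm q)$ (trivial at $0$) and its lower bound at
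$\beta$. With $C=e^{\beta\ell+2(1+2\beta\ell)M}$, this gives
\begin{equation}\label{eq:k}
k(q)\le Ce^{N\Delta_{\mu_N}(q)}\le Ce^{N\theta h(q)},\qquad0\le q\le1.
\end{equation}

Suppose $|x|^2=|y|^2=N$ and $|x^Ty|=Nq$. Then $xx^T+yy^T$ has eigenvalues
$N(1\pm q)$ and $N-2$ zeros, so by orthogonal invariance
$\E_0e^{\beta x^TJx+\beta y^TJy}=K(q)$. Averaging over independent uniform
points $x,y$ of the cube gives $\E_0Z_N(\beta)^2=\E K(Q)$, where $Q$ is the
absolute value of the mean of $N$ independent uniform signs. On the sphere of
radius $\sqrt N$, the average of $e^{\beta x^TJx}$ equals $Y(\beta)$ for
\emph{every} $O$. Averaging over independent uniform points of that sphere
therefore gives $Y(\beta)^2=\E K(|\xi|)$. Consequently
\begin{equation}\label{eq:var}
\E_0\Bigl(\frac{Z_N(\beta)}{Y(\beta)}-1\Bigr)^2=\E k(Q)-\E k(|\xi|)
=\int_0^\infty\bigl[\P(k(Q)>t)-\P(k(|\xi|)>t)\bigr]\de t.
\end{equation}

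We bound the integrand in two ways. First, $\sqrt NQ$ and $\sqrt N|\xi|$ both
converge in law to the absolute value of a standard Gaussian. For $Q$ this is
the central limit theorem. For $\xi$ it follows by writing $\xi=g_1/|g|$ with
$g$ standard Gaussian in $\mathbb R^N$. The limit law is continuous, so
\[
\delta_N:=\sup_{A\text{ a half-line}}|\P(Q\in A)-\P(|\xi|\in A)|\longrightarrow0.
\]
As $k$ is monotone on $[0,1]$, the integrand is at most $\delta_N$.

Second, the binomial Chernoff bound $\P(Q\ge q)\le2e^{-Nh(q)}$ implies
$\P(h(Q)>r)\le2e^{-Nr}$ for every real $r$. By \eqref{eq:k}, the integrand is at
most $\P(k(Q)>t)\le2(C/t)^{1/\theta}$.

Hence \eqref{eq:var} is at most
\[
\varepsilon_N:=\int_0^\infty\min\bigl\{\delta_N,\,2(C/t)^{1/\theta}\bigr\}\de t,
\]
which tends to zero by dominated convergence, since $\delta_N\le1$ and
$1/\theta>1$. \qed

\subsection{Proof of Theorem \ref{wide}}\label{sec:wide}
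By passing to almost surely convergent subsequences and conditioning, we may
assume that $D$ is deterministic, with $d_i\in[a,b]$, $\mu_N\to\mu$ and
$\max_id_i\to\lambda_{\max}:=\lambda_{\max}(\mu)$. In view of
Propositions~\ref{first} and~\ref{second}, it is enough to show that
$I_{\mu_N}(\beta)\to I_\mu(\beta)$, that $\max_is_i$ stays bounded, and that
$\Delta_{\mu_N}\le(\theta+o(1))h$ uniformly on $[0,1]$.

For $v>0$, put $z_N(v)=R_{\mu_N}(v)+1/v$ and $z(v)=R_\mu(v)+1/v$. We have
$H_{\mu_N}(x)\to H_\mu(x)$ for each $x>\lambda_{\max}$. If $x>z(v)$, then
$H_\mu(x)<v$, so eventually $z_N(v)<x$. If $\lambda_{\max}<x<z(v)$, then
$H_\mu(x)>v$, so eventually $z_N(v)>x$. In all cases
$z_N(v)>\max_id_i\to\lambda_{\max}$. It follows that
$f_N:=R_{\mu_N}-R_\mu\to0$ pointwise. The functions $R_{\mu_N}$ are
$\ell^2$-Lipschitz, so the convergence is uniform on $(0,4\beta]$. In particular
$I_{\mu_N}(\beta)\to I_\mu(\beta)$.

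Fix a compact neighborhood $V\subset(0,H_{\max}(\mu))$ of $2\beta$. For large
$N$, the numbers $v(z_N(v)-d_i)$ are bounded away from zero, uniformly in $i$
and $v\in V$. Thus $\max_is_i$ stays bounded, and \eqref{eq:Rprime} shows that
$f_N'\to0$ uniformly on $V$. Using this for small $r$, and the uniform
convergence of $f_N$ for the remaining $r$, we obtain
\[
\eta_N:=\sup_{0<r<1}\frac{|f_N(2\beta(1+r))-f_N(2\beta(1-r))|}r\longrightarrow0.
\]
By \eqref{eq:Delta},
$\Delta_{\mu_N}(q)\le\Delta_\mu(q)+\beta\eta_Nq^2/2\le(\theta+\beta\eta_N)h(q)$,
as required. \qed

\end{document}
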